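\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\od}{\mathrm{od}}
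\newcommand{\corr}{\mathrm{corr}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{The Correlation Energy of the Disordered Hubbard Model\\ at Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the correlation energy of the Hubbard model in a random potential to leading order in the coupling $U$, with the thermodynamic limit taken first. In every dimension, at every positive disorder strength and for every chemical potential, it equals the second-order M{\o}ller--Plesset expression up to $o(U^2)$. No localization assumption is needed. If the Fermi level is localized, we also compute the full ground state energy to order $U^2$. The result contains a non-perturbative local moment term governed by the inverse participation ratio, and its second-order coefficient depends on the sign of $U$.
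\end{abstract}

\tableofcontents

\section{Introduction}

The ground state of interacting fermions in a random medium is one of the least understood objects of many-body theory. The standard model combines Anderson's random Schr\"odinger operator \cite{And58} with an on-site Hubbard interaction of strength $U$. Already the behavior of its energy at weak coupling has been an open problem. Perturbation theory in the form of M{\o}ller and Plesset \cite{MP34} predicts that the \emph{correlation energy}, the amount by which the exact energy differs from the Hartree--Fock energy, is
\begin{equation}\label{eq:MP2}
E-E^{\HF}\approx-U^2\sum_{E_a,E_b>0>E_i,E_j}
\frac{\bigl|\sum_x\varphi_a(x)\varphi_b(x)\varphi_i(x)\varphi_j(x)\bigr|^2}{E_a+E_b-E_i-E_j},
\end{equation}
where $\varphi_a$ are the one-particle eigenfunctions and $E_a$ their energies relative to the Fermi level. In a large disordered system there is no gap that bounds the denominators from below, and no conservation of momentum that makes small denominators rare.

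\medskip
There is also a physical reason to distrust perturbation theory. Two electrons in the same localized orbital $\psi$ have interaction energy $U\|\psi\|_4^4$. For $U>0$, orbitals within this distance of the Fermi level should therefore be singly occupied and carry \emph{local moments} \cite{And78,MSB89}, while for $U<0$ they should hold localized pairs \cite{ML85}. Such orbitals have density of order $|U|$. Their contribution to the energy is thus of the same order as \eqref{eq:MP2}, however small $U$ is.

\medskip
For translation-invariant fermions the correlation energy is by now well studied. Bounds for the Hubbard model were given by Bach and Poelchau \cite{BP97}. Asymptotic formulas are known in the mean-field regime \cite{HPR20,BNPSS21,CHN24} and for the dilute gas \cite{GHNS25}, and dense gases in the thermodynamic limit are treated in \cite{BLPS26,GMB26}. For finite systems with a gap, low orders of perturbation theory can be certified by sums of squares \cite{Has22,Nak26}. As pointed out in \cite{Nak26}, the remainders there depend on the gap, which leaves extended systems open.

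\medskip
In the presence of disorder, rigorous work has concentrated on localization: for finitely many particles \cite{AW09,CS09}, within Hartree--Fock theory \cite{Duc18,MS21}, and for quasi-periodic chains \cite{Mas17}. Concerning the energy, Veniaminov \cite{Ven13} proved that the thermodynamic limit exists. Klopp and Veniaminov \cite{KV14} obtained a low-density expansion for the one-dimensional pieces model, whose one-particle eigenfunctions are explicit and compactly supported. To our knowledge, the correlation energy of the Anderson model with interactions has not been determined in any dimension or at any disorder strength.

\medskip
\noindent\textbf{Present work.}
We prove \eqref{eq:MP2} in the thermodynamic limit for all dimensions, disorder strengths and chemical potentials. This includes the regimes in which the spectral type of the one-particle operator is unknown. The local moments turn out to be captured completely, to order $U^2$, by unrestricted Hartree--Fock theory. When the Fermi level is localized we evaluate their contribution as well, and obtain the complete second-order expansion of the energy.

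\subsection{Main Results}

Let $d\ge1$ and $\mu\in\R$. On $\ell^2(\Z^d)$ we consider the Anderson operator, with the chemical potential subtracted,
\begin{equation}
(h\varphi)(x)=-\sum_{|y-x|=1}\varphi(y)+(\omega_x-\mu)\varphi(x).
\end{equation}

\begin{assumption}\label{ass}
The variables $\omega_x$ are independent and have a common probability density $p$, which is bounded and compactly supported.
\end{assumption}

Let $h_\Lambda$ be the corresponding operator on $\Lambda=\{-L,\dots,L\}^d$ with periodic boundary conditions. We identify the spins $\up,\dn$ with $\sigma=\pm1$. For a coupling $U\in\R$ and a Zeeman field $B\in\R$, let $E_\Lambda$ be the lowest eigenvalue of
\begin{equation}
H=\sum_\sigma\sum_{x,y\in\Lambda}(h_\Lambda-\sigma B)(x,y)\,a^*_{x\sigma}a_{y\sigma}
+U\sum_{x\in\Lambda}n_{x\up}n_{x\dn},\qquad n_{x\sigma}=a^*_{x\sigma}a_{x\sigma},
\end{equation}
on the fermionic Fock space. The unrestricted Hartree--Fock energy $E^{\HF}_\Lambda$ is the minimum of
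\begin{equation}\label{eq:HF}
\mathcal E(\gamma_\up,\gamma_\dn)=\sum_\sigma\tr\bigl((h_\Lambda-\sigma B)\gamma_\sigma\bigr)
+U\sum_{x\in\Lambda}\rho_\up(x)\rho_\dn(x),\qquad\rho_\sigma(x)=\gamma_\sigma(x,x),
\end{equation}
over operators $0\le\gamma_\sigma\le1$ on $\ell^2(\Lambda)$. We set
\begin{equation}
e(U,B)=\lim_{L\to\infty}\frac{\E E_\Lambda}{|\Lambda|},\qquad
e_{\HF}(U,B)=\lim_{L\to\infty}\frac{\E E^{\HF}_\Lambda}{|\Lambda|}.
\end{equation}
The limits exist by the usual argument: deleting a bond changes either energy by at most a constant, and both energies are additive over decoupled cubes.

To write \eqref{eq:MP2} in infinite volume, let $\gamma_0=1(h<0)$, $\rho_0(x)=\gamma_0(x,x)$ and
\begin{equation}
C^+_\tau=(1-\gamma_0)e^{-\tau|h|},\qquad C^-_\tau=\gamma_0e^{-\tau|h|},\qquad
\chi_\tau(x,y)=C^+_\tau(x,y)\,C^-_\tau(x,y).
\end{equation}
We define the \emph{correlation} and \emph{polarization coefficients} $A_\#=\int_0^\infty\phi_\#(\tau)\,d\tau\in[0,\infty]$ by
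\begin{equation}
\phi_{\corr}(\tau)=\E\sum_y\chi_\tau(0,y)^2,\qquad
\phi_{\pol}(\tau)=\E\sum_y\rho_0(0)\chi_\tau(0,y)\rho_0(y).
\end{equation}
In finite volume, $A_{\corr}$ is exactly the expectation per site of the sum in \eqref{eq:MP2}.

\begin{thm}[Correlation energy]\label{thm:corr}
Let Assumption \ref{ass} hold and let $b_0>0$. Then $A_{\corr}\le\frac12\|p\|_\infty$, and as $U\to0$,
\[
e(U,B)=e_{\HF}(U,B)-A_{\corr}\,U^2+o(U^2)
\]
uniformly in $|B|\le b_0|U|$. Moreover $A_{\corr}>0$ whenever the almost sure spectrum of $h$ contains both positive and negative points.
\end{thm}

The second result involves the eigenfunctions at the Fermi level. Write $\omega=(\omega_0,\omega')$. We call $\omega'$ \emph{resonant}, and write $\omega'\in\cR$, if for some value $\omega_0=\omega_*\in\R$ the resulting operator $h_*$ has a zero mode $\psi\in\ell^2(\Z^d)$ with $\psi(0)\ne0$. The value $\omega_*$ is unique and, almost surely, so is $\psi$ once we require $\|\psi\|=1$ and $\psi(0)>0$ (see Section \ref{sec:res}). In particular $\psi$ is real. We put $\gamma_*=1(h_*<0)$ and
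\begin{equation}
I=\sum_x\psi(x)^4,\qquad\alpha=\sum_x\gamma_*(x,x)\psi(x)^2,\qquad
\E_*[F]=\E\bigl[1_\cR\,p(\omega_*)F\bigr].
\end{equation}
Thus $I$ is the inverse participation ratio of the level, and $U\alpha$ is its Hartree shift. Our localization hypothesis is the criterion of Simon and Wolff \cite{SW86} at the single energy $\mu$:
\begin{equation}\label{eq:SW}
\text{almost surely there is }\varphi\in\ell^2(\Z^d)\text{ with }h\varphi=\delta_0 .
\end{equation}

\begin{thm}[Energy at a localized Fermi level]\label{thm:loc}
Let Assumption \ref{ass} and \eqref{eq:SW} hold, and let $p$ have at most finitely many discontinuities. Then as $U\to0$, uniformly in $|B|\le b_0|U|$,
\begin{equation}\label{eq:field}
e(U,B)-e(U,0)=-\E_*\Bigl[\bigl(|B|+\tfrac12UI\bigr)_+^2-\bigl(\tfrac12UI\bigr)_+^2\Bigr]+o(U^2).
\end{equation}
If in addition $A_{\pol}<\infty$, then
\begin{equation}\label{eq:full}
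\begin{split}
e(U,B)={}&e(0,0)+U\,\E[\rho_0(0)^2]
-U^2\Bigl(A_{\corr}+2A_{\pol}+\E_*\bigl[(\alpha+\tfrac12I)^2\bigr]\Bigr)\\
&-\E_*\Bigl[\bigl(|B|+\tfrac12UI\bigr)_+^2\Bigr]+o(U^2).
\end{split}
\end{equation}
\end{thm}

We add four remarks.

\medskip
{\bf 1.} Both \eqref{eq:SW} and $A_{\pol}<\infty$ follow from the fractional moment bound
\begin{equation}\label{eq:FM}
\sup_{t\ne0}\E\bigl|(h-it)^{-1}(0,y)\bigr|^s\le Ce^{-c|y|}\quad\text{for some }s\in(0,1),\ c>0;
\end{equation}
see Proposition \ref{prop:FM}. This bound holds for every $\mu$ if $d=1$, and for every $\mu$ in any dimension if $\|p\|_\infty$ is small \cite{AM93,AW15}. In these cases no spectral hypothesis remains in \eqref{eq:full}.

\medskip
{\bf 2.} Under the hypotheses of Theorem \ref{thm:loc}, Lemma \ref{lem:avg} below shows that $\nu=\E_*[1]$ is the density of states $\lim_{t\downarrow0}\pi^{-1}\E\operatorname{Im}(h-it)^{-1}(0,0)$. For $U\downarrow0$ and $B=bU$ with fixed $b>0$, concavity and \eqref{eq:field} give the magnetization
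\begin{equation}
-\partial_B^\pm e(U,B)=2\nu B+\E_*[I]\,U+o(U).
\end{equation}
The first term is Pauli's. The second is the density of local moments. It is positive whenever $\nu>0$ and survives the limit $b\downarrow0$.

\medskip
{\bf 3.} At $B=0$ the coefficient of $U^2$ in \eqref{eq:full} is smaller for $U>0$ than for $U<0$, by $\frac14\E_*[I^2]$. So if $\nu>0$, the energy has no second-order Taylor expansion at $U=0$. The term $\E_*[(\alpha+\frac12I)^2]$ is an analogue of the anomalous term of Kohn and Luttinger \cite{KL60}.

\medskip
{\bf 4.} The proofs use compactness and give no rate for the error terms. We do not expand $e_{\HF}$ itself when \eqref{eq:SW} fails.

\subsection{Outline of the Proof}\label{sec:outline}

\subsubsection*{Conventions}

We repeatedly use the spectral averaging identity \cite{SW86,AW15}. For Borel $f\ge0$, in finite or infinite volume,
\begin{equation}\label{eq:SA}
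\int_\R f(h)(x,x)\,d\omega_x=\int_\R f(t)\,dt,
\qquad\text{hence}\qquad
\E f(h)(x,x)\le\|p\|_\infty\int_\R f(t)\,dt.
\end{equation}
In particular $\ker h=\{0\}$ almost surely. We regard $\ell^2(\Lambda)$ as a subspace of $\ell^2(\Z^d)$ and extend operators by zero. Since $h_\Lambda\to h$ strongly, the finite-volume versions of $\gamma_0$ and $C^\pm_\tau$ converge strongly almost surely. Hence the finite-volume versions $\phi^\Lambda_\#(\tau)\in[0,1]$ converge to $\phi_\#(\tau)$.

Put $\eta=|U|$. It suffices to prove the asymptotic statements along an arbitrary sequence $(U,B)$ with
\begin{equation}
\eta\to0,\qquad\operatorname{sgn}U=\vartheta\in\{\pm1\},\qquad|B|\le b_0\eta,\qquad B/\eta\to b.
\end{equation}
All limits and $o(\cdot)$ symbols refer to this sequence unless stated otherwise. For each of its terms we choose any $L\ge\eta^{-2}$ so large that the two expected energies per site are within $\eta^3$ of their limits, and
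\begin{equation}\label{eq:L}
\int_0^\infty e^{-\eta\tau/2}\,|\phi^\Lambda_\#(\tau)-\phi_\#(\tau)|\,d\tau\le\eta,\qquad\#\in\{\corr,\pol\}.
\end{equation}
From here on $h$, $\gamma_0$, $\rho_0$, $C_\tau^\pm$ and $\chi_\tau$ denote the finite-volume objects. Constants $C$ depend only on $d,\mu,p,b_0$. We write $|X|^2=X^*X$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The spectral weight near the Fermi level is measured by
\begin{equation}\label{eq:R}
R=\frac{\eta^2}{h^2+\eta^2},\qquad q_x=R(x,x),\qquad\text{so that}\quad\E\tr R\le C\eta|\Lambda|.
\end{equation}

\subsubsection*{Excitations of the Hartree--Fock State}

The functional \eqref{eq:HF} is affine in each argument, so it has a minimizer $(\gamma_\up,\gamma_\dn)$ consisting of projections. We choose one as a measurable function of $\omega$. We may take it covariant under the translations of the torus almost surely, by choosing it on the set where $\omega_0$ is the strict maximum and translating. Since $\gamma_\sigma$ minimizes $\tr(k_\sigma\,\cdot\,)$, where
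\begin{equation}
k_\sigma=h-\sigma B+U\rho_{-\sigma},
\end{equation}
we have $1(k_\sigma<0)\le\gamma_\sigma\le1(k_\sigma\le0)$. From $\|k_\sigma-h\|\le C\eta$ we get $h^2+\eta^2\le C(k_\sigma^2+\eta^2)$. Inverting this inequality gives
\begin{equation}\label{eq:PR}
P_\sigma:=1(|k_\sigma|\le K\eta)\le CK^2R,\qquad K\ge1.
\end{equation}

For each spin take an orthonormal basis of common eigenvectors $e_j$ of $k_\sigma$ and $\gamma_\sigma$, and let $\eps_j$ be the modulus of the eigenvalue of $k_\sigma$. For an empty orbital put $c_j=a_\sigma(e_j)$ and $u_j=e_j$. For an occupied orbital put $c_j=a_\sigma^*(e_j)$ and $u_j=\overline{e_j}$. The $c_j$ obey the canonical anticommutation relations and annihilate the Hartree--Fock state $\Omega$. The indices fall into four classes $J_1,\dots,J_4$: empty $\up$, occupied $\up$, empty $\dn$, occupied $\dn$. With
\begin{equation}\label{eq:fields}
c_{r,x}=\sum_{j\in J_r}u_j(x)c_j
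\end{equation}
we have $a_{x\up}=c_{1,x}+c^*_{2,x}$ and $a_{x\dn}=c_{3,x}+c^*_{4,x}$, and
\begin{equation}\label{eq:decomp}
H=E^{\HF}_\Lambda+H_0+UV,\qquad H_0=\sum_j\eps_jc_j^*c_j,\qquad
V=\sum_x\bigl(n_{x\up}-\rho_\up(x)\bigr)\bigl(n_{x\dn}-\rho_\dn(x)\bigr).
\end{equation}
Since $n_{x\up}-\rho_\up(x)=c_{1,x}^*c_{1,x}-c_{2,x}^*c_{2,x}+c^*_{1,x}c^*_{2,x}+c_{2,x}c_{1,x}$, and similarly for $\dn$,
\begin{equation}
V=Q+Q^*+\cM,\qquad Q=\sum_xc_{1,x}c_{2,x}c_{3,x}c_{4,x}=\sum_\bj v_\bj c_\bj,\qquad
v_\bj=\sum_x\prod_{r=1}^4u_{j_r}(x).
\end{equation}
Here $\bj\in J_1\times\dots\times J_4$ and $c_\bj=c_{j_1}c_{j_2}c_{j_3}c_{j_4}$, and we will write $\eps_\bj=\sum_r\eps_{j_r}$. The \emph{mixed terms} $\cM$ consist of $14$ normal-ordered monomials per site. Each contains at least one creation and at least one annihilation operator.

\subsubsection*{High and Low Energies}

We call a mode \emph{low} if $\eps_j\le K\eta$ and \emph{high} otherwise. The parameter $K$ is sent to infinity after $\eta\to0$. A superscript ``lo'' on $c_{r,x}$, $H_0$, $Q$, $\cM$ or $V$ means that only the low modes are kept.

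The terms of $Q$ that contain a high mode are removed by completing a square with the high part of $H_0$. The square contains a term of degree six, which is cancelled by adding the same term in the opposite order. This is the factorization used by Christiansen, Hainzl and Nam \cite{CHN24} for the electron gas; see also Hastings \cite{Has22}. We estimate the remainder by Bessel's inequality in position space, so that nothing about the orbitals is needed except orthonormality.

On the low modes the interaction is as large as $H_0$, and no expansion is possible. Here we condition on $\omega'$ and use a dichotomy. If $\omega'$ is not resonant, the low modes have vanishing weight at the origin and barely interact there. If $\omega'$ is resonant, they look near the origin like the single orbital $\psi$, and for a single orbital Hartree--Fock theory is exact. We never need to know which case occurs.

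\bigskip
{\bf Organization of the paper.} Section \ref{sec:fact} contains the factorization, and Section \ref{sec:sum} identifies the constant it produces. The low modes are treated in Section \ref{sec:low}. Theorems \ref{thm:corr} and \ref{thm:loc} are proved in Sections \ref{sec:proof} and \ref{sec:HF}. The appendix derives the spectral hypotheses of Theorem \ref{thm:loc} from \eqref{eq:FM}.

\section{Factorization of the High-Energy Terms}\label{sec:fact}

The estimates of this section hold for every $\omega$. Define
\begin{equation}
\lambda_j=\eps_j1(\eps_j>K\eta),\qquad\lambda_\bj=\sum_r\lambda_{j_r},\qquad
M_K=\sum_{\lambda_\bj>0}\frac{|v_\bj|^2}{\lambda_\bj}.
\end{equation}

\begin{thm}\label{thm:fact}
For all $K\ge1$ and all real $g$ with $|g|\le2\eta$,
\[
H_0+gV\ge H_0^{\lo}+gV^{\lo}-g^2M_K-CK^{-1/2}(H_0+\eta\tr R).
\]
\end{thm}

We set $H_0^{\hi}=H_0-H_0^{\lo}=\sum_j\lambda_jc_j^*c_j$, $Q^{\hi}=Q-Q^{\lo}$ and $c^{\hi}_{r,x}=c_{r,x}-c^{\lo}_{r,x}$. Let $\cN=\sum_jc_j^*c_j$, and let $\cN^{\hi}$ be the same sum over the high modes. Any operator obtained from \eqref{eq:fields} by multiplying each $c_j$ with a number in $[0,1]$ satisfies
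\begin{equation}\label{eq:basic}
\|c_{r,x}\|\le1,\qquad\sum_x|c_{r,x}|^2\le\cN ,
\end{equation}
because the $u_j$, $j\in J_r$, are orthonormal. Likewise $\sum_x|c_{r,x}^{\hi}|^2\le\cN^{\hi}$.

\subsection{The Pair Terms}

\begin{prop}\label{prop:pair}
For every real $g$,
\[
H_0^{\hi}+g\bigl(Q^{\hi}+(Q^{\hi})^*\bigr)\ge-g^2M_K-\frac{6g^2}{K\eta}\,\cN.
\]
\end{prop}

\begin{pf}
Let $t_\bj=v_\bj/\lambda_\bj$ if $\lambda_\bj>0$, and $t_\bj=0$ otherwise. Put $\mathcal T=\sum_\bj t_\bj c_\bj$ and $d_j=[c_j,\mathcal T^*]$. Then $\sum_j\lambda_jc_j^*d_j=[H_0^{\hi},\mathcal T^*]=(Q^{\hi})^*$, whence
\begin{equation}\label{eq:square}
H_0^{\hi}+g\bigl(Q^{\hi}+(Q^{\hi})^*\bigr)
=\sum_j\lambda_j\Bigl(|c_j+gd_j|^2+g^2|d_j^*|^2\Bigr)-g^2\sum_j\lambda_j\{d_j^*,d_j\}.
\end{equation}
We drop the first sum and bound the anticommutators.

Up to a sign, $d_j^*$ has the form $X=\sum t_{lmn}c_lc_mc_n$, where $l,m,n$ run over the three classes not containing $j$. Operators from different classes anticommute, so
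\[
XX^*=\sum t_{lmn}\overline{t_{l'm'n'}}\,
(\delta_{ll'}-c_{l'}^*c_l)(\delta_{mm'}-c_{m'}^*c_m)(\delta_{nn'}-c_{n'}^*c_n).
\]
In the expansion of this product the term of degree six is $-X^*X$. The terms of degree two are of the form $-\sum_{m,n}|\sum_lt_{lmn}c_l|^2\le0$. Therefore
\[
\{X,X^*\}\le\sum|t_{lmn}|^2+\sum_l\Bigl|\sum_{m,n}t_{lmn}c_mc_n\Bigr|^2
+\sum_m\Bigl|\sum_{l,n}t_{lmn}c_lc_n\Bigr|^2+\sum_n\Bigl|\sum_{l,m}t_{lmn}c_lc_m\Bigr|^2.
\]
Multiplying by $\lambda_j$ and summing, we find $\sum_j\lambda_j\{d_j^*,d_j\}\le M_K+\sum_{r<r'}\mathcal E_{rr'}$, where
\[
\mathcal E_{12}=\sum_{j_1,j_2}(\lambda_{j_1}+\lambda_{j_2})\Bigl|\sum_{j_3,j_4}t_\bj c_{j_3}c_{j_4}\Bigr|^2
\]
and the other five terms are obtained by permuting the classes.

Only pairs with $\lambda:=\lambda_{j_1}+\lambda_{j_2}>K\eta$ contribute to $\mathcal E_{12}$. Let $c_{r,x}(\tau)=\sum_{j\in J_r}e^{-\tau\lambda_j}u_j(x)c_j$. For such a pair and any vector $\Psi$,
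\[
\sum_{j_3,j_4}t_\bj c_{j_3}c_{j_4}\Psi=\int_0^\infty e^{-\tau\lambda}\Psi_{j_1j_2}(\tau)\,d\tau,\qquad
\Psi_{j_1j_2}(\tau)=\sum_xu_{j_1}(x)u_{j_2}(x)\,c_{3,x}(\tau)c_{4,x}(\tau)\Psi.
\]
The functions $u_{j_1}\otimes u_{j_2}$ are orthonormal in $\ell^2(\Lambda^2)$. Bessel's inequality, applied to a vector-valued function supported on the diagonal, and \eqref{eq:basic} give
\[
\sum_{j_1,j_2}\|\Psi_{j_1j_2}(\tau)\|^2\le\sum_x\|c_{3,x}(\tau)c_{4,x}(\tau)\Psi\|^2\le\langle\Psi,\cN\Psi\rangle.
\]
By Cauchy--Schwarz, $\lambda\|\int_0^\infty e^{-\tau\lambda}\Psi_{j_1j_2}\,d\tau\|^2\le\int_0^\infty e^{-\tau K\eta}\|\Psi_{j_1j_2}\|^2\,d\tau$. Hence $\mathcal E_{12}\le\cN/(K\eta)$, and the same holds for each $\mathcal E_{rr'}$.
\end{pf}

\subsection{The Mixed Terms}

\begin{prop}\label{prop:mixed}
For every vector $\Psi$,
\[
|\langle\Psi,(\cM-\cM^{\lo})\Psi\rangle|\le56\,\langle\Psi,\cN^{\hi}\Psi\rangle^{1/2}\langle\Psi,\cN\Psi\rangle^{1/2}.
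\]
\end{prop}

\begin{pf}
Replace the four factors of each monomial by their low parts, one at a time. This writes $\cM-\cM^{\lo}$ as $56$ sums over $x$ of normal-ordered monomials, each with a factor $c^{\hi}_{r,x}$ or its adjoint. Taking adjoints if necessary, we may assume that it is an annihilator, and we anticommute it to the far right. The leftmost factor is a creator $\tilde c^{\,*}_{r',x}$, either full or low. The two middle factors have norm at most one. The expectation of the monomial is thus bounded by $\|\tilde c_{r',x}\Psi\|\,\|c^{\hi}_{r,x}\Psi\|$. Now sum over $x$ and use \eqref{eq:basic}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:fact}]
We have $V=V^{\lo}+Q^{\hi}+(Q^{\hi})^*+(\cM-\cM^{\lo})$. By \eqref{eq:PR} with $K=1$, at most $C\tr R$ modes have $\eps_j\le\eta$. Consequently
\[
\eta\cN\le H_0+C\eta\tr R,\qquad\eta\cN^{\hi}\le K^{-1}H_0.
\]
Inserting these bounds in Propositions \ref{prop:pair} and \ref{prop:mixed} proves the claim.
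\end{pf}

\section{Estimation of the Second-Order Sum}\label{sec:sum}

The sum $M_K$ involves the Hartree--Fock orbitals, whose distribution is unknown. In this section we compare it with the non-interacting quantity $A_{\corr}$. Let $\Phi(\tau)=\sum_\bj|v_\bj|^2e^{-\tau\eps_\bj}$.

\begin{thm}\label{thm:sum}
For fixed $T>0$ and $K\ge1$,
\begin{equation}\label{eq:sum}
\frac1{|\Lambda|}\E\int_0^T\Phi(\tau)\,d\tau\to\int_0^T\phi_{\corr}(\tau)\,d\tau,\qquad
\limsup\frac{\E M_K}{|\Lambda|}\le A_{\corr}+CK^{-1/2}.
\end{equation}
\end{thm}

We first show that $A_{\corr}$ is finite. The bound \eqref{eq:SA} alone gives $\phi_{\corr}(\tau)=O(\tau^{-1})$, which just fails to be integrable. The missing ingredient is the monotonicity of the density in the potential.

\begin{prop}\label{prop:finite}
We have $A_{\corr}\le\frac12\|p\|_\infty$. If the almost sure spectrum of the infinite-volume operator contains points of both signs, then $A_{\corr}>0$.
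\end{prop}

\begin{pf}
The matrix $\chi_\tau$ is the compression of $C_\tau^+\otimes C^-_\tau$ to the span of the vectors $\delta_x\otimes\delta_x$. Hence $0\le\chi_\tau\le1$, and by translation invariance
\[
\phi^\Lambda_{\corr}(\tau)=|\Lambda|^{-1}\E\tr\chi_\tau^2\le\E\chi_\tau(0,0).
\]
For almost every $\omega'$, the matrix $h$ is invertible for all but at most one value of $\omega_0$. Away from that value, first-order perturbation theory gives
\[
\int_0^\infty\chi_\tau(0,0)\,d\tau=\sum_{E_a>0>E_i}\frac{\varphi_a(0)^2\varphi_i(0)^2}{E_a-E_i}
=-\frac12\frac{\partial\rho_0(0)}{\partial\omega_0}.
\]
There $\rho_0(0)$ is the derivative of the concave function $\omega_0\mapsto\tr\min(h,0)$. It is therefore non-increasing, with values in $[0,1]$, and the right side has integral at most $\frac12$ over $\omega_0$. Thus $\int_0^\infty\phi^\Lambda_{\corr}\le\frac12\|p\|_\infty$, and Fatou's lemma gives the first claim.

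For the second we argue in infinite volume. If $A_{\corr}=0$, then almost surely $C^+_\tau(x,x)C^-_\tau(x,x)=0$ for all $x$. So every $\delta_x$ lies in the range or in the kernel of $\gamma_0$. A diagonal projection that commutes with $h$ is $0$ or $1$, since $\Z^d$ is connected. This contradicts the hypothesis.
\end{pf}

\begin{lem}\label{lem:HS}
Let $C^+_{\tau,\sigma}=(1-\gamma_\sigma)e^{-\tau|k_\sigma|}$ and $C^-_{\tau,\sigma}=\gamma_\sigma e^{-\tau|k_\sigma|}$. For all $\tau\ge0$ and Borel sets $S\subset\R$,
\[
\bigl\|(C^\pm_{\tau,\sigma}-C^\pm_\tau)1_S(h)\bigr\|_2^2\le C\tr\bigl(R\,1_S(h)\bigr).
\]
\end{lem}

\begin{pf}
Let $f(t)=1(\pm t>0)e^{-\tau|t|}$, with any value in $[0,1]$ at $t=0$. For $E\ne0$ we have $|f(t)-f(E)|\le2|t-E|/|E|$. This is trivial if $|t-E|\ge|E|/2$, and otherwise it follows from $|f'(t)|\le1/|t|$. Let $\varphi$ be a normalized eigenvector of $h$ with eigenvalue $E$. Expanding it in the basis $(e_j)$, and using $\|(k_\sigma-E)\varphi\|\le C\eta$, we obtain
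\[
\|(C^\pm_{\tau,\sigma}-C^\pm_\tau)\varphi\|^2\le\min\Bigl\{1,\frac{4\|(k_\sigma-E)\varphi\|^2}{E^2}\Bigr\}\le\frac{C\eta^2}{E^2+\eta^2}.
\]
It remains to sum over the eigenvalues in $S$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:sum}]
Expanding $|v_\bj|^2$ gives
\[
\Phi(\tau)=\sum_{x,y}\chi_{\tau,\up}(x,y)\chi_{\tau,\dn}(x,y),\qquad
\chi_{\tau,\sigma}(x,y)=C^+_{\tau,\sigma}(x,y)\,\overline{C^-_{\tau,\sigma}(x,y)}.
\]
All kernels are bounded by one and $C^-_\tau$ is real, so Lemma \ref{lem:HS} yields $\|\chi_{\tau,\sigma}-\chi_\tau\|_2^2\le C\tr R$. Since $\|\chi_\tau\|_2^2\le|\Lambda|$, it follows from \eqref{eq:R} that
\begin{equation}\label{eq:Phi}
\Bigl|\frac{\E\Phi(\tau)}{|\Lambda|}-\phi^\Lambda_{\corr}(\tau)\Bigr|\le C\eta^{1/2},\qquad
\frac{\E\Phi(\tau)}{|\Lambda|}\le2\phi^\Lambda_{\corr}(\tau)+C\eta.
\end{equation}
The first bound and \eqref{eq:L} prove the first claim.

Let $T_1=K^{-1/2}\eta^{-1}$. If $\lambda_\bj>0$, then $\lambda_\bj>K\eta$, $\lambda_\bj\ge\eps_\bj-3K\eta$ and $\lambda_\bj\ge\eps_\bj/4$. The first of these gives $(1-e^{-\sqrt K})/\lambda_\bj\le\int_0^{T_1}e^{-\tau\lambda_\bj}d\tau$. Using the second for $\tau\le T$ and the third for $\tau>T$, we get for small $\eta$
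\[
(1-e^{-\sqrt K})M_K\le e^{3K\eta T}\int_0^T\Phi(\tau)\,d\tau+4\int_{T/4}^{T_1}\Phi(\tau)\,d\tau.
\]
By \eqref{eq:Phi} and \eqref{eq:L},
\[
(1-e^{-\sqrt K})\limsup\frac{\E M_K}{|\Lambda|}\le A_{\corr}+8\int_{T/4}^\infty\phi_{\corr}(\tau)\,d\tau+CK^{-1/2}.
\]
The integral vanishes as $T\to\infty$ by Proposition \ref{prop:finite}.
\end{pf}

\section{Estimation of the Low-Energy Terms}\label{sec:low}

We now show that the low modes do not contribute to the correlation energy.

\begin{thm}\label{thm:low}
Fix $K\ge1$. There are identically distributed random variables $Y_y\ge0$ such that
\[
H_0^{\lo}+UV^{\lo}\ge-\eta\sum_{y\in\Lambda}Y_y,\qquad\E Y_0=o(\eta).
\]
\end{thm}

\subsection{Resonances}\label{sec:res}

Suppose $\psi_1,\psi_2$ are zero modes of the infinite-volume operator for two values $t_1,t_2$ of $\omega_0$. Pairing each equation with the other mode gives $(t_1-t_2)\overline{\psi_1(0)}\psi_2(0)=0$, so $\omega_*$ is unique. If $\dim\ker h_*\ge2$, some zero mode vanishes at the origin. It is then a zero mode for every $\omega_0$, which by \eqref{eq:SA} happens only for a null set of $\omega'$. We remove this set from $\cR$. The objects $\cR$, $\omega_*$ and $\psi$ are measurable, because the weight of $\delta_0$ in the kernel is upper semicontinuous in $\omega$. For $\omega'\in\cR$ we write
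\[
Z=\psi(0)^2,\qquad\Pi=|\psi\rangle\langle\psi|.
\]

Let $\zeta_L(x)=(1-2|x|_\infty/L)_+$. The commutator of $\zeta_L$ with the hopping term has norm $O(1/L)$. Since $L\ge\eta^{-2}$, the unit vectors $\psi_L=\zeta_L\psi/\|\zeta_L\psi\|$ satisfy
\begin{equation}\label{eq:quasi}
\psi_L\to\psi,\qquad\eta^{-1}\|h_{*,\Lambda}\psi_L\|\to0,
\end{equation}
where $h_{*,\Lambda}$ is the finite-volume operator with $\omega_0=\omega_*$. The next lemma is first-order perturbation theory for an eigenvalue that need not be isolated.

\begin{lem}\label{lem:onebody}
Let $\omega'\in\cR$. Let $W$ be a uniformly bounded sequence of real potentials converging pointwise to $W_*$, and set $k=h_{*,\Lambda}+\eta W$ and $\kappa=\langle\psi,W_*\psi\rangle$.
\begin{enumerate}
\item[(i)] If $f$ is a bounded Borel function that vanishes at infinity and is continuous at $\kappa$, then $f(k/\eta)\to f(\kappa)\Pi$ strongly.
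\item[(ii)] Let $\gamma$ be projections with $1(k<0)\le\gamma\le1(k\le0)$. Every weak limit point of $\gamma$ has the form $\gamma_*+m\Pi$ with $m\in[0,1]$. If $\kappa\ne0$, then $\gamma\to\gamma_*+1(\kappa<0)\Pi$ strongly.
\end{enumerate}
\end{lem}

\begin{pf}
(i) Let $z\notin\R$, let $\varphi$ be finitely supported, and set $r=(k/\eta-z)^{-1}\varphi$. These vectors are bounded, and $h_{*,\Lambda}r=\eta(\varphi+zr-Wr)\to0$. Every weak limit point therefore lies in $\ker h_*$ and equals $c\psi$ for some $c$. Testing the equation for $r$ against $\psi_L$ and using \eqref{eq:quasi} gives $(\kappa-z)c=\langle\psi,\varphi\rangle$. So $r$ converges weakly to $(\kappa-z)^{-1}\Pi\varphi$. The convergence is strong, since
\[
\|r\|^2=\frac{\operatorname{Im}\langle\varphi,r\rangle}{\operatorname{Im}z}\to\frac{|\langle\psi,\varphi\rangle|^2}{|\kappa-z|^2}.
\]
The Stone--Weierstrass theorem now gives (i) for $f\in C_0(\R)$. For general $f$, choose $f_1,f_2\in C_0(\R)$ with $|f-f_1|\le f_2$ and $f_2(\kappa)$ arbitrarily small.

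(ii) We have $k\to h_*$ strongly, so continuous functions of $k$ converge strongly. Approximating $1(t<0)$ by a continuous function that differs from it only for $|t|<\delta$, we find
\[
\limsup\|(\gamma-\gamma_*)\varphi\|\le2\|1(|h_*|\le2\delta)\varphi\|.
\]
For $\varphi\perp\psi$ the right side vanishes as $\delta\to0$. Thus $\gamma(1-\Pi)\to\gamma_*$ strongly, and a self-adjoint weak limit point must have the stated form. If $\kappa\ne0$, take $f\in C_0(\R)$ with $f(\kappa)=1$, supported in the open half-line that contains $\kappa$. Then $f(k/\eta)\psi\to\psi$ and $\gamma f(k/\eta)=1(\kappa<0)f(k/\eta)$. Hence $\gamma\psi\to1(\kappa<0)\psi$.
\end{pf}

We apply the lemma with
\begin{equation}\label{eq:window}
\omega'\in\cR,\qquad\omega_0=\omega_*+\eta s,\qquad s\in\R\text{ fixed}.
\end{equation}
For $k=h$ we have $W=s1_{\{0\}}$ and $\kappa=Zs$. So for $s\neq0$, strongly,
\begin{equation}\label{eq:freelimit}
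R\to\frac{\Pi}{1+Z^2s^2},\qquad\gamma_0\to\gamma_*+m_0\Pi,\qquad m_0=1(s<0).
\end{equation}
The Hartree--Fock state is described by the energy of a single orbital,
\begin{equation}\label{eq:level}
\fe(m_\up,m_\dn)=\sum_\sigma(Zs+\vartheta\alpha-\sigma b)m_\sigma+\vartheta Im_\up m_\dn.
\end{equation}
With $\kappa_\sigma=Zs+\vartheta\alpha-\sigma b+\vartheta Im_{-\sigma}$, this function satisfies
\begin{equation}\label{eq:taylor}
\fe(m')-\fe(m)=\sum_\sigma\kappa_\sigma(m'_\sigma-m_\sigma)+\vartheta I(m'_\up-m_\up)(m'_\dn-m_\dn).
\end{equation}

\begin{prop}\label{prop:HFlimit}
Assume \eqref{eq:window}, with $s$ outside a finite set depending on $\omega'$. Every subsequence has a further subsequence along which
\[
\gamma_\sigma\to\gamma_*+m_\sigma\Pi\quad\text{strongly},
\]
where $m\in\{0,1\}^2$ minimizes $\fe$. Along it, Lemma \ref{lem:onebody} applies to $k_\sigma$ with $\kappa=\kappa_\sigma\ne0$, and $m_\sigma=1(\kappa_\sigma<0)$.
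\end{prop}

\begin{pf}
Pass to a subsequence along which $\gamma_\up$ and $\gamma_\dn$ converge weakly. Then $k_\sigma=h_{*,\Lambda}+\eta W_\sigma$, where $W_\sigma=s1_{\{0\}}-\sigma B/\eta+\vartheta\rho_{-\sigma}$ converges pointwise to some $W_{*\sigma}$. By Lemma \ref{lem:onebody}(ii) the weak limits are $\gamma_*+m_\sigma\Pi$ with $m\in[0,1]^2$. It follows that $\langle\psi,W_{*\sigma}\psi\rangle=\kappa_\sigma$.

Let $m'\in[0,1]^2$ and $\Pi_L=|\psi_L\rangle\langle\psi_L|$. The operators
\[
\gamma'_\sigma=(1-\Pi_L)\gamma_\sigma(1-\Pi_L)+m'_\sigma\Pi_L
\]
are admissible in \eqref{eq:HF}, and
\[
\gamma'_\sigma-\gamma_\sigma=-\Pi_L\gamma_\sigma-\gamma_\sigma\Pi_L+\bigl(\langle\psi_L,\gamma_\sigma\psi_L\rangle+m'_\sigma\bigr)\Pi_L.
\]
Now $\gamma_\sigma\psi_L\to m_\sigma\psi$ weakly, while $\psi_L\to\psi$ and $\eta^{-1}k_\sigma\psi_L\to W_{*\sigma}\psi$ strongly. Therefore
\[
\eta^{-1}\tr\bigl(k_\sigma(\gamma'_\sigma-\gamma_\sigma)\bigr)\to\kappa_\sigma(m'_\sigma-m_\sigma),\qquad
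\rho'_\sigma-\rho_\sigma\to(m'_\sigma-m_\sigma)\psi^2\quad\text{in }\ell^1.
\]
In the second limit the tails are controlled by Cauchy--Schwarz, as every term contains a factor $\psi_L$. By minimality and \eqref{eq:taylor},
\[
0\le\frac{\mathcal E(\gamma')-\mathcal E(\gamma)}{\eta}
=\sum_\sigma\frac{\tr(k_\sigma(\gamma'_\sigma-\gamma_\sigma))}{\eta}
+\vartheta\sum_x(\rho'_\up-\rho_\up)(\rho'_\dn-\rho_\dn)\to\fe(m')-\fe(m).
\]
So $m$ minimizes $\fe$ on $[0,1]^2$. Since $I>0$, the Hessian of $\fe$ is indefinite and $m$ is not an interior point. For all but finitely many $s$, the slope of $\fe$ along each of the four edges is nonzero. Then $m$ is a corner, $\kappa_\sigma\ne0$, and $m_\sigma=1(\kappa_\sigma<0)$. Strong convergence follows from Lemma \ref{lem:onebody}(ii).
\end{pf}

\subsection{Averaging over One Site}

A sequence of random variables $F$ is said to \emph{converge at resonance} to $F_*(\omega',s)$ if $F\to F_*$ under \eqref{eq:window}, for almost every $\omega'\in\cR$ and almost every $s$.

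\begin{lem}\label{lem:avg}
\begin{enumerate}
\item[(i)] Let $|F|\le C'q_0$ for a constant $C'$, and let $F$ converge at resonance to $F_*$. If $F_*=0$, or if $p$ has finitely many discontinuities, then
\[
\eta^{-1}\E[1_\cR F]\to\E_*\int_\R F_*\,ds.
\]
\item[(ii)] We have $\E[1_{\cR^c}\,q_0^2]=o(\eta)$.
\item[(iii)] If \eqref{eq:SW} holds, then $\E[1_{\cR^c}\,q_0]=o(\eta)$.
\end{enumerate}
\end{lem}

\begin{pf}
By \eqref{eq:SA}, $\eta^{-1}\int_\R q_0\,d\omega_0=\pi$ for every $\omega'$. By bounded convergence it thus suffices to prove each statement conditionally on $\omega'$.

(i) The conditional expectation of $\eta^{-1}F$ is $\int_\R F\,p(\omega_*+\eta s)\,ds$. By \eqref{eq:freelimit}, $q_0\to Z/(1+Z^2s^2)$. All these functions of $s$ have integral $\pi$, so the convergence holds in $L^1(ds)$ by Scheff\'e's lemma. The generalized dominated convergence theorem gives the claim if $F_*=0$, or if $p$ is continuous at $\omega_*$. It remains to see that $\omega_*$ has no atoms. If $\omega_*=t$, the infinite-volume operator with $\omega_0=t$ has a zero mode. This mode is nonzero at some $y\ne0$, since $\delta_0$ is not an eigenvector. By \eqref{eq:SA} in the variable $\omega_y$, this event has probability zero.

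(ii) It suffices to show that $\sup_{\omega_0\in\operatorname{supp}p}q_0\to0$ for non-resonant $\omega'$. Otherwise $q_0\ge c>0$ along a subsequence on which $\omega_0\to t$. The vectors $R\delta_0$ are bounded and satisfy $\|hR\delta_0\|\le\eta$. A weak limit point is a zero mode for $\omega_0=t$ whose value at the origin is at least $c$. This is a contradiction.

(iii) For almost every $\omega'$ there are a value $\omega_0=t$ and a real $\varphi$ as in \eqref{eq:SW}. If $\varphi(0)\ne0$, then $\omega'$ is resonant with $\omega_*=t-1/\varphi(0)$. If $\varphi(0)=0$, then $\varphi$ solves the same equation for every $\omega_0$. In that case $\delta_0=h\zeta_L\varphi+O(1/L)$, so that $q_0^{1/2}=\|R^{1/2}\delta_0\|=O(\eta)$ uniformly in $\omega_0$.
\end{pf}

\subsection{Proof of Theorem \ref{thm:low}}

For $f\in\ell^2(\Lambda)$ define
\begin{align*}
\cN_\sigma(f)&=|a_\sigma((1-\gamma_\sigma)f)|^2+|a_\sigma^*(\gamma_\sigma f)|^2,&
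\delta n_\sigma(f)&=a_\sigma^*(f)a_\sigma(f)-\langle f,\gamma_\sigma f\rangle.
\end{align*}
Then $H_0^{\lo}=\eta\sum_xD_x$ and $V^{\lo}=\sum_yV_y$, where
\[
D_x=\sum_\sigma\cN_\sigma\bigl(|k_\sigma/\eta|^{1/2}P_\sigma\delta_x\bigr)\ge0,\qquad
V_y=\delta n_\up(P_\up\delta_y)\,\delta n_\dn(P_\dn\delta_y).
\]
Since $\|\delta n_\sigma(f)\|\le\|f\|^2$, the bound \eqref{eq:PR} gives
\begin{equation}\label{eq:Vy}
\|V_y\|\le CK^4q_y^2.
\end{equation}

For a single orbital $\psi$, the terms $D_x$ are proportional to $\psi(x)^2$ and the terms $V_y$ to $\psi(y)^4$. To match them site by site we redistribute the former with the weights
\[
w_{xy}=\frac{R(x,y)^4}{\sum_zR(x,z)^4},\qquad\sum_yw_{xy}=1.
\]
This gives
\[
H_0^{\lo}+UV^{\lo}=\eta\sum_yH_y',\qquad H_y'=\sum_xw_{xy}D_x+\vartheta V_y.
\]
Let $Y_y$ be the norm of the negative part of $H'_y$. These variables are identically distributed by covariance, and $Y_0\le CK^4q_0^2\le CK^4q_0$. By Lemma \ref{lem:avg}(i) and (ii), it remains to prove that $Y_0$ converges to zero at resonance.

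Take a subsequence as in Proposition \ref{prop:HFlimit}. Excluding finitely many further values of $s$, we may assume $|\kappa_\sigma|\ne K$. If $|\kappa_\sigma|>K$ for one spin, then $P_\sigma\delta_0\to0$, so $\|V_0\|\to0$ and $Y_0\to0$. Otherwise Lemma \ref{lem:onebody}(i) gives, for every fixed $x$,
\[
P_\sigma\delta_0\to\psi(0)\psi,\qquad|k_\sigma/\eta|^{1/2}P_\sigma\delta_x\to|\kappa_\sigma|^{1/2}\psi(x)\psi.
\]
Let $N_\sigma=a_\sigma^*(\psi_L)a_\sigma(\psi_L)$. These are two commuting projections. Recall that $\|a_\sigma(f)\|=\|f\|$, that $\gamma_\sigma\psi\to m_\sigma\psi$, and that $m_\sigma=1(\kappa_\sigma<0)$. Hence, in operator norm,
\[
D_x=\psi(x)^2\sum_\sigma\kappa_\sigma(N_\sigma-m_\sigma)+o(1),\qquad
V_0=Z^2(N_\up-m_\up)(N_\dn-m_\dn)+o(1).
\]
By \eqref{eq:freelimit}, $w_{x0}\to Z^2/I\le1$ whenever $\psi(x)\ne0$. Let $S$ be a finite set of such sites. Dropping the non-negative terms with $x\notin S$ and using \eqref{eq:taylor}, we obtain
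\[
H'_0\ge\frac{Z^2}{I}\bigl(\fe(N_\up,N_\dn)-\fe(m_\up,m_\dn)\bigr)-2K\sum_{x\notin S}\psi(x)^2-o(1).
\]
The first term is a non-negative operator because $m$ minimizes $\fe$. Since $S$ is arbitrary, $Y_0\to0$ along the subsequence. Every subsequence contains one of this kind, so $Y_0\to0$.
\hfill$\square$

\section{Proof of Theorem \ref{thm:corr}}\label{sec:proof}

The statements about $A_{\corr}$ were shown in Proposition \ref{prop:finite}. It remains to prove matching bounds on the energy.

\subsection{Lower Bound}

Let $\langle\cdot\rangle$ denote the expectation in a ground state of $H$. By \eqref{eq:decomp}, $\langle H_0+UV\rangle=E_\Lambda-E_\Lambda^{\HF}\le0$. As in \cite{CHN24}, we obtain an a priori bound by doubling the coupling. Theorem \ref{thm:fact} with $g=2U$, together with $H_0^{\lo}\ge0$ and \eqref{eq:Vy}, gives
\[
0\ge\langle H_0\rangle+\langle H_0+2UV\rangle\ge(1-CK^{-1/2})\langle H_0\rangle-4U^2M_K-CK^4\eta\tr R.
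\]
For a sufficiently large constant $K=K_0$ it follows that
\begin{equation}
\langle H_0\rangle\le C\bigl(U^2M_{K_0}+\eta\tr R\bigr).
\end{equation}
Now let $K$ be arbitrary. Theorem \ref{thm:fact} with $g=U$ and Theorem \ref{thm:low} yield
\[
E_\Lambda-E^{\HF}_\Lambda\ge-U^2M_K-\eta\sum_yY_y-CK^{-1/2}\bigl(U^2M_{K_0}+\eta\tr R\bigr).
\]
Taking expectations and using \eqref{eq:sum} and \eqref{eq:R}, we find
\[
\liminf\frac{e(U,B)-e_{\HF}(U,B)}{U^2}\ge-A_{\corr}-CK^{-1/2}.
\]
The lower bound follows as $K\to\infty$.

\subsection{Upper Bound}

Fix $\delta>0$. Let $\theta:\R\to[0,1]$ be smooth and even, with $\theta(t)=0$ for $|t|\le\delta/2$ and $\theta(t)=1$ for $|t|\ge\delta$. Our trial state is $e^{UG}\Omega$, where
\[
G=\mathcal S-\mathcal S^*,\qquad
\mathcal S=\sum_{\eps_\bj>0}\frac{\theta_\bj v_\bj}{\eps_\bj}\,c_\bj,\qquad\theta_\bj=\prod_r\theta(\eps_{j_r}).
\]

We first show that $G$ is quasi-local, uniformly in $U$, $\omega$ and $\Lambda$. With $f^\pm_\tau(t)=1(\pm t>0)\theta(t)e^{-\tau|t|}$,
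\[
\mathcal S=\int_0^\infty\sum_x
a_\up\bigl(f_\tau^+(k_\up)\delta_x\bigr)\,a_\up^*\bigl(f_\tau^-(k_\up)\delta_x\bigr)\,
a_\dn\bigl(f_\tau^+(k_\dn)\delta_x\bigr)\,a_\dn^*\bigl(f_\tau^-(k_\dn)\delta_x\bigr)\,d\tau.
\]
Expand $f^\pm_\tau$ in Chebyshev polynomials on a fixed interval containing the spectrum of $k_\sigma$. By smoothness, the $n$-th coefficient is at most $C_\delta e^{-\tau\delta/4}(1+n)^{-d-2}$. The $n$-th polynomial of $k_\sigma$ maps $\delta_x$ to a vector of norm at most one, supported on at most $(2n+1)^d$ sites. Hence
\[
\sup_x\sum_y|f^\pm_\tau(k_\sigma)(x,y)|\le C_\delta e^{-\tau\delta/4}.
\]
So if $G$ is expanded in quartic monomials in the $a_{x\sigma}$ and $a^*_{x\sigma}$, the moduli of the coefficients of the monomials containing a given site sum to at most $C_\delta$. Up to constants, $H_0$ and $V$ are even polynomials of degree at most four, and the moduli of their coefficients sum to at most $C|\Lambda|$. Even monomials with disjoint supports commute. It follows that
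\[
\|[[[H_0,G],G],G]\|+\|[[V,G],G]\|\le C_\delta|\Lambda|.
\]

We have $H_0\Omega=0$, $V\Omega=Q^*\Omega$ and $G\Omega=-\mathcal S^*\Omega$. Taylor's formula therefore gives
\begin{align*}
E_\Lambda-E_\Lambda^{\HF}
&\le U^2\bigl(\langle G\Omega,H_0G\Omega\rangle+2\operatorname{Re}\langle V\Omega,G\Omega\rangle\bigr)+C_\delta\eta^3|\Lambda|\\
&=U^2\sum_{\eps_\bj>0}\frac{|v_\bj|^2}{\eps_\bj}(\theta_\bj^2-2\theta_\bj)+C_\delta\eta^3|\Lambda|
\le-U^2\int_0^T\sum_\bj\theta_\bj|v_\bj|^2e^{-\tau\eps_\bj}\,d\tau+C_\delta\eta^3|\Lambda|
\end{align*}
for every $T>0$. By Bessel's inequality, the sum of $|v_\bj|^2$ over any three of the indices is at most one. Since $\theta_\bj\ge1-\sum_r1(\eps_{j_r}\le\delta)$,
\[
\sum_\bj\theta_\bj|v_\bj|^2e^{-\tau\eps_\bj}\ge\Phi(\tau)-\sum_\sigma\tr1(|k_\sigma|\le\delta).
\]
The min-max principle and \eqref{eq:SA} bound the expectation of the last sum by $C(\delta+\eta)|\Lambda|$. With \eqref{eq:sum} we conclude that
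\[
\limsup\frac{e(U,B)-e_{\HF}(U,B)}{U^2}\le-\int_0^T\phi_{\corr}(\tau)\,d\tau+CT\delta.
\]
Letting $\delta\to0$ and then $T\to\infty$ completes the proof.
\hfill$\square$

\section{Expansion of the Hartree--Fock Energy}\label{sec:HF}

In this section \eqref{eq:SW} holds and $p$ has finitely many discontinuities. By Theorem \ref{thm:corr} it suffices to expand $e_{\HF}$. We do so by computing its derivatives in $B$ and $U$.

\begin{thm}\label{thm:der}
If $b>0$, then
\begin{equation}\label{eq:mag}
|\Lambda|^{-1}\E\tr(\gamma_\up-\gamma_\dn)=\eta\,\E_*[(2b+\vartheta I)_+]+o(\eta).
\end{equation}
If $B=0$ and $A_{\pol}<\infty$, then
\begin{equation}\label{eq:double}
\E\bigl[\rho_\up(0)\rho_\dn(0)-\rho_0(0)^2\bigr]
=-4UA_{\pol}-2U\,\E_*\bigl[(\alpha+\tfrac12I)^2\bigr]-\tfrac12U_+\E_*[I^2]+o(\eta).
\end{equation}
\end{thm}

Put $\Delta_\sigma=\gamma_\sigma-\gamma_0$. By Lemma \ref{lem:HS} with $\tau=0$, covariance and \eqref{eq:SA},
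\begin{equation}\label{eq:Delta}
\E\|\Delta_\sigma\delta_0\|^2\le C\eta,\qquad\E\|\Delta_\sigma1(|h|>K\eta)\delta_0\|^2\le C\eta/K.
\end{equation}
Local quantities that are quadratic in $\Delta_\sigma$ can therefore be evaluated at the resonances.

\begin{lem}\label{lem:quad}
If $|F|\le C\sum_\sigma\|\Delta_\sigma\delta_0\|^2$ and $F$ converges at resonance to $F_*$, then $\eta^{-1}\E F\to\E_*\int_\R F_*\,ds$.
\end{lem}

\begin{pf}
Since $\|\Delta_\sigma\|\le1$ and $\|1(|h|\le K\eta)\delta_0\|^2\le2K^2q_0$, the bound \eqref{eq:Delta} gives $|F|\le C'K^2q_0+r$ with $r\ge0$ and $\E r\le C\eta/K$. Let $F^K$ be $F$ truncated to the interval $[-C'K^2q_0,C'K^2q_0]$. Then $\E|F-F^K|\le C\eta/K$. By Lemma \ref{lem:avg}(i) and (iii), the claim holds for $F^K$ and $|F^K|$, with $F_*$ replaced by its truncation at $C'K^2Z/(1+Z^2s^2)$. As $\E|F^K|\le C\eta$, monotone convergence shows that $\E_*\int|F_*|\,ds<\infty$. We may now let $K\to\infty$.
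\end{pf}

\subsection{The Magnetization}

\begin{pf}[Proof of \eqref{eq:mag}]
Two projections $P,P'$ satisfy $(P-P')^3=P-P'-PP'P+P'PP'$. Hence $\tr(P-P')=\tr(P-P')^3$, a special case of the index formula of \cite{ASS94}. The left side of \eqref{eq:mag} is thus $\E F$, where
\[
F=(\gamma_\up-\gamma_\dn)^3(0,0),\qquad|F|\le\|(\Delta_\up-\Delta_\dn)\delta_0\|^2.
\]
In particular it is bounded by $C\eta$ for all $|B|\le b_0\eta$. For $b>0$ the minimizer of \eqref{eq:level} is unique for almost every $s$, and it is never $(0,1)$. It equals $(1,0)$ when $-b-\vartheta I<Zs+\vartheta\alpha<b$. By Proposition \ref{prop:HFlimit}, $F$ converges at resonance to $Z(m_\up-m_\dn)$, whose integral over $s$ is $(2b+\vartheta I)_+$. Lemma \ref{lem:quad} gives the claim.
\end{pf}

\subsection{The Double Occupancy}

\begin{pf}[Proof of \eqref{eq:double}]
Let $J=1-2\gamma_0$. The relation $\gamma_\sigma^2=\gamma_\sigma$ says that
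\[
\Delta_\sigma^2=(1-\gamma_0)\Delta_\sigma(1-\gamma_0)-\gamma_0\Delta_\sigma\gamma_0.
\]
So $\Delta_\sigma^{\od}=\Delta_\sigma-J\Delta_\sigma^2$ is the part of $\Delta_\sigma$ that is off-diagonal with respect to $\gamma_0$. With $\tilde\rho_\sigma=\frac12(\rho_0+\rho_\sigma)$,
\begin{equation}\label{eq:split}
\sum_x(\rho_\up\rho_\dn-\rho_0^2)(x)=\sum_\sigma\tr(\tilde\rho_{-\sigma}\Delta_\sigma)
=\sum_xF_x+\sum_\sigma\tr(\rho_0\Delta^{\od}_\sigma),
\end{equation}
where
\[
F_x=\sum_\sigma\Bigl(\langle\Delta_\sigma\delta_x,\tilde\rho_{-\sigma}J\Delta_\sigma\delta_x\rangle
+\tfrac12\Delta_{-\sigma}(x,x)\Delta^{\od}_\sigma(x,x)\Bigr).
\]

We have $|F_0|\le C\sum_\sigma\|\Delta_\sigma\delta_0\|^2$. Along a subsequence as in Proposition \ref{prop:HFlimit}, and by \eqref{eq:freelimit}, both $\Delta_\sigma$ and $J\Delta_\sigma^2$ converge strongly to $(m_\sigma-m_0)\Pi$. Here we used $(1-2m_0)(m_\sigma-m_0)^2=m_\sigma-m_0$. Thus $\Delta^{\od}_\sigma\to0$ strongly, and $F_0$ converges to
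\[
F_*=Z\sum_\sigma(m_\sigma-m_0)\bigl(\alpha+\tfrac12(m_0+m_{-\sigma})I\bigr)
=Z\bigl(\alpha(m_\up+m_\dn-2m_0)+I(m_\up m_\dn-m_0)\bigr).
\]
Put $t=Zs$, so that $m_0=1(t<0)$. For $b=0$ and almost every $t$, every minimizer of \eqref{eq:level} satisfies
\begin{align*}
m_\up+m_\dn&=1(t<-\alpha)+1(t<-\alpha-I),\quad m_\up m_\dn=1(t<-\alpha-I)&&\text{if }\vartheta=1,\\
m_\up=m_\dn&=1(t<\alpha+\tfrac12I)&&\text{if }\vartheta=-1.
\end{align*}
So $F_*$ does not depend on the subsequence. Its integral over $s$ equals $-2(\alpha+\frac12I)^2-\frac12I^2$ if $\vartheta=1$, and $2(\alpha+\frac12I)^2$ if $\vartheta=-1$. By Lemma \ref{lem:quad},
\begin{equation}\label{eq:F0}
\E F_0=-2U\,\E_*\bigl[(\alpha+\tfrac12I)^2\bigr]-\tfrac12U_+\E_*[I^2]+o(\eta).
\end{equation}

For the last term of \eqref{eq:split} we use matrix elements in an eigenbasis of $h$, with $E_a\ge0>E_i$. Since $[k_\sigma,\gamma_\sigma]=0$, we have $[h,\Delta_\sigma]=-U[\rho_{-\sigma},\gamma_\sigma]$. Consequently
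\[
(E_a-E_i+\eta)(\Delta_\sigma)_{ai}=-U(\rho_0)_{ai}+\eta\,\Xi_{ai},\qquad
\Xi=\Delta_\sigma-\vartheta[\rho_{-\sigma}-\rho_0,\gamma_\sigma]-\vartheta[\rho_0,\Delta_\sigma],
\]
and $\E\|\Xi\|_2^2\le C\eta|\Lambda|$ by \eqref{eq:Delta}. Moreover
\[
\tr(\rho_0\Delta_\sigma^{\od})=2\operatorname{Re}\sum_{a,i}(\rho_0)_{ia}(\Delta_\sigma)_{ai},\qquad
\E\sum_{a,i}|(\rho_0)_{ai}|^2e^{-\tau(E_a-E_i)}=|\Lambda|\,\phi^\Lambda_{\pol}(\tau).
\]
By Cauchy--Schwarz,
\[
\Bigl|\frac{\E\tr(\rho_0\Delta_\sigma^{\od})}{|\Lambda|}+2U\int_0^\infty e^{-\eta\tau}\phi^\Lambda_{\pol}(\tau)\,d\tau\Bigr|
\le C\eta\Bigl(\int_0^\infty\eta\tau e^{-\eta\tau}\phi^\Lambda_{\pol}(\tau)\,d\tau\Bigr)^{1/2}.
\]
By \eqref{eq:L} and dominated convergence, the integral on the left tends to $A_{\pol}$ and the one on the right tends to zero. Summing over $\sigma$ and adding \eqref{eq:F0} gives \eqref{eq:double}.
\end{pf}

\subsection{Proof of Theorem \ref{thm:loc}}

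The function $(U,B)\mapsto\E E^{\HF}_\Lambda/|\Lambda|$ is concave. By the variational principle, the pair
\[
\bigl(\E[\rho_\up(0)\rho_\dn(0)],\ -|\Lambda|^{-1}\E\tr(\gamma_\up-\gamma_\dn)\bigr)
\]
is a supergradient. As $L\to\infty$, each component converges to the corresponding partial derivative of $e_{\HF}$ wherever that derivative exists. Since we are free to increase $L$, we may assume at such points that the difference is at most $\eta^2$. We may assume the same for $\E[\rho_0(0)^2]$ and its infinite-volume limit, which we call $e_1$.

Fix a sequence $U\to0$ of constant sign. For almost every $b\in(0,b_0)$, the derivative $\partial_Be_{\HF}(U,b\eta)$ exists for all terms of the sequence. By \eqref{eq:mag},
\[
-\eta^{-1}\partial_Be_{\HF}(U,b\eta)\to\E_*[(2b+\vartheta I)_+].
\]
The left side is uniformly bounded, so the convergence also holds in $L^1(0,b_0)$. Integrating in $b$, and using that $e_{\HF}$ is even in $B$, we obtain \eqref{eq:field} for $e_{\HF}$, uniformly in $|B|\le b_0\eta$. By Theorem \ref{thm:corr} it holds for $e$ as well.

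If $A_{\pol}<\infty$, then \eqref{eq:double} gives
\[
\partial_Ue_{\HF}(U,0)=e_1-4UA_{\pol}-2U\,\E_*\bigl[(\alpha+\tfrac12I)^2\bigr]-\tfrac12U_+\E_*[I^2]+o(U)
\]
as $U\to0$ through points of differentiability. Since $e_{\HF}(0,0)=e(0,0)$, integration yields
\[
e_{\HF}(U,0)=e(0,0)+Ue_1-U^2\Bigl(2A_{\pol}+\E_*\bigl[(\alpha+\tfrac12I)^2\bigr]\Bigr)-\E_*\bigl[(\tfrac12UI)_+^2\bigr]+o(U^2).
\]
Together with Theorem \ref{thm:corr} and \eqref{eq:field}, this is \eqref{eq:full}.
\hfill$\square$

\appendix
\section{Appendix: The Fractional Moment Regime}

Here $h$, $C^\pm_\tau$ and $\chi_\tau$ again denote infinite-volume objects, and $G(t)=(h-it)^{-1}$. A superscript $l$ refers to the restriction $h^l$ of $h$ to the cube $\{|x|_\infty\le l\}$. We use two standard consequences of Assumption \ref{ass}.
\begin{itemize}
\item The a priori bound \cite{AM93,AW15}: $\E|G^l(t)(x,y)|^s\le C_s$ for $s\in(0,1)$, uniformly in $l,t,x,y$.
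\item Minami's estimate \cite{Min96}: the probability that $h^l$ has at least two eigenvalues in an interval $S$ is at most $(\pi\|p\|_\infty|S|(2l+1)^d)^2$.
\end{itemize}
We pass from resolvents to spectral projections as in \cite{AG98}, and combine localization with Minami's estimate as in \cite{KLM07}.

\begin{prop}\label{prop:FM}
The bound \eqref{eq:FM} implies \eqref{eq:SW} and $A_{\pol}<\infty$.
\end{prop}

\begin{pf}
By H\"older's inequality we may assume $s<\frac12$. We have $\E\|G(t)\delta_0\|^s\le\sum_y\E|G(t)(0,y)|^s\le C$. By monotone convergence, $\sup_t\|G(t)\delta_0\|<\infty$ almost surely. By the spectral theorem this is \eqref{eq:SW}.

For $\tau>0$, the residue theorem gives
\[
C^\pm_\tau=\pm\frac1{2\pi}\int_\R e^{\mp i\tau t}G(t)\,dt
\]
as a principal value. Let $D(t)$ be either $G(t)(0,y)$ with $y\ne0$, or $G(t)(0,0)-G^l(t)(0,0)$. In both cases $|D(t)|\le C\min\{|t|^{-1},t^{-2}\}$, and so
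\[
\int_\R\E|D(t)|\,dt\le C_r\sup_{t\neq0}\E|D(t)|^r,\qquad0<r<\tfrac12.
\]
In the first case take $r=s$. In the second, the resolvent identity bounds $|D(t)|$ by the sum of $|G^l(t)(0,x)|\,|G(t)(x',0)|$ over the boundary bonds $(x,x')$ of the cube. Take $r=s/2$ and use Cauchy--Schwarz, the a priori bound and \eqref{eq:FM}. We obtain, uniformly in $\tau$,
\begin{equation}\label{eq:decay}
\E|C^\pm_\tau(0,y)|\le Ce^{-c|y|},\qquad\E|C_\tau^\pm(0,0)-C_\tau^{\pm,l}(0,0)|\le Ce^{-cl}.
\end{equation}

Let $\tau\ge2$, $l=\lceil(\log\tau)^2\rceil$ and $S=[-2\tau^{-1}\log\tau,\,2\tau^{-1}\log\tau]$. If $h^l$ has at most one eigenvalue in $S$, one of the numbers $C_\tau^{\pm,l}(0,0)$ is at most $\tau^{-2}$. Minami's estimate and \eqref{eq:decay} thus give
\[
\E\chi_\tau(0,0)\le C\tau^{-2}(\log\tau)^{4d+2}.
\]
Since $\chi_\tau$ is positive semidefinite, $\E|\chi_\tau(0,y)|\le\E\chi_\tau(0,0)$. We use this for $|y|_\infty\le l$, and \eqref{eq:decay} for the remaining $y$. The result is
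\[
\phi_{\pol}(\tau)\le\sum_y\E|\chi_\tau(0,y)|\le C\tau^{-2}(\log\tau)^{6d+2},
\]
which is integrable at infinity. As $\phi_{\pol}\le1$, the claim follows.
\end{pf}

\end{document}
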